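\documentclass[10pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nh}{\|h\|_\infty}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{openprob}{Open Problems}

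\begin{document}

\title[Optimal domain for the Strong Harnack inequality]{The Strong Harnack inequality for non-local hypoelliptic equations: optimal domain and optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where a kinetic integro-differential equation has to hold for its non-negative solutions to satisfy the Strong Harnack inequality without a tail term. The kernel is measurable, symmetric, and comparable to that of the fractional Laplacian of order $2s\in(0,2)$. In dimension $d=1$ it suffices that the equation holds for all velocities. For $d\ge2$ this is false, even for the fractional Kolmogorov equation, contrary to a statement in the literature. There it is necessary and sufficient that the equation also holds along every incoming free trajectory for some time $\kappa>0$, and the best constant is of order $\kappa^{-(d-1)(1+2s)/(2s)}$. We also prove the sharp lower bound on the fundamental solution, which matches the upper bound of Auscher and Niebel.
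\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem formulation}
Let $d\ge1$ and $s\in(0,1)$. We study the equation
\begin{equation}\label{eq}
\partial_tf+v\cdot\nabla_xf=\cL f+h,\qquad
\cL f(t,x,v)={\rm PV}\int_{\R^d}[f(t,x,w)-f(t,x,v)]K(t,x,v,w)\dd w,
\end{equation}
with a bounded source $h$ and a rough kernel $K$, symmetric in $(v,w)$ and comparable to $|v-w|^{-d-2s}$. The Strong Harnack inequality bounds the supremum of a non-negative solution on a past set by its infimum on a future set. Kassmann and Weidner \cite{KW2} showed that it fails if \eqref{eq} holds only for bounded velocities. Loher \cite[Theorem 1]{L} states that it is restored once \eqref{eq} holds for all $v\in\R^d$, locally in $(t,x)$. We ask which domains admit the inequality, and with which constant.

\subsection{Main results}
Fix $t_0<t_1<t_2<t_3<t_4$, $a\in(0,1)$ and $R>0$, and put
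\[
\Omega=(t_0,t_4)\times B_1,\qquad A^-=(t_1,t_2)\times B_a\times B_R,\qquad A^+=(t_3,t_4)\times B_a\times B_R .
\]
For $\kappa\ge0$, consider the states whose free trajectory reaches $\Omega$ within time $\kappa$,
\[
\Omega_\kappa=\{(t,x,v):\ t>t_0,\ (t+\sigma,x+\sigma v)\in\Omega\text{ for some }\sigma\in[0,\kappa]\}.
\]
Thus $\Omega_0=\Omega\times\R^d$ is the domain used in \cite{L}. Throughout,
\[
b=d+2s,\qquad m=\frac{d(1+s)}{s},\qquad \gamma=\frac{(d-1)(1+2s)}{2s}.
\]
Note that $\gamma=0$ for $d=1$ and $\gamma>1$ for $d\ge2$. The conditions \eqref{K1} and \eqref{K2} on the kernel are stated in Subsection \ref{ss:K}.

\begin{theorem}[Strong Harnack inequality]\label{thm:H}
Assume \eqref{K1}--\eqref{K2}. There is $C$, depending only on $d,s,\lambda,\Lambda,t_0,\dots,t_4,a,R$, such that every non-negative solution $f$ of \eqref{eq} in $\Omega_\kappa$ satisfies
\begin{align*}
\sup_{A^-}f&\le C\Big(\inf_{A^+}f+\nh\Big)&&\text{if $d=1$ and $\kappa=0$},\\
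\sup_{A^-}f&\le C\kappa^{-\gamma}\Big(\inf_{A^+}f+\nh\Big)&&\text{if $d\ge2$ and $0<\kappa\le1$}.
\end{align*}
\end{theorem}

Neither the domain nor the constant can be improved, for any kernel in the class.

\begin{theorem}[Necessity]\label{thm:N}
Assume \eqref{K1}--\eqref{K2} and $h=0$. Let $\cD\supset A^-\cup A^+$ be open. Suppose that $\sup_{A^-}f\le H\inf_{A^+}f$ for all bounded non-negative solutions in $\cD$.
\begin{enumerate}[i.]
\item Then $(t_1,t_2)\times B_a\times\R^d\subset\overline\cD$.
\item If $d\ge2$ and $t_1<t_2'<t_2$, there is $c>0$, independent of $\cD$ and $H$, such that
\[
(t-\sigma,x-\sigma v,v)\in\overline\cD\quad\text{for all }(t,x)\in(t_1,t_2')\times B_a,\ v\in\R^d,\ 0\le\sigma\le cH^{-1/\gamma}.
\]
\end{enumerate}
In particular, for $d\ge2$ the best constant on $\Omega_\kappa$ is comparable to $\kappa^{-\gamma}$ if $0<\kappa\le1$, and is infinite if $\kappa=0$.
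\end{theorem}

Together, the two theorems characterise the admissible domains.

\begin{corollary}[Characterisation]\label{cor}
Assume \eqref{K1}--\eqref{K2} and $h=0$. Let $\cD\subset\R^{1+2d}$ be the interior of its closure and let $(t_*,x_*,v_*)\in\cD$. The following are equivalent.
\begin{enumerate}[i.]
\item The point $(t_*,x_*,v_*)$ has a neighbourhood $U$ with this property: whenever $A,A'\Subset U$ are open and $A$ precedes $A'$ by a positive time gap, there is $C$ such that $\sup_Af\le C\inf_{A'}f$ for all non-negative solutions in $\cD$.
\item There are a neighbourhood $N$ of $(t_*,x_*)$ and $\kappa\ge0$, with $\kappa>0$ if $d\ge2$, such that $(t-\sigma,x-\sigma v,v)\in\cD$ for all $(t,x)\in N$, $v\in\R^d$ and $\sigma\in[0,\kappa]$.
\end{enumerate}
\end{corollary}

The failure on $\Omega_0$ persists for very regular solutions. Moreover, the pointwise upper bound \eqref{K2} cannot be omitted.

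\begin{proposition}[Counterexamples]\label{prop:C}
Let $h=0$.
\begin{enumerate}[i.]
\item Let $d\ge2$, $\cL=-(-\Delta_v)^s$ and $\varepsilon\in(0,1)$. For large $V$ there are stationary solutions $f_V\in\bigcap_kH^k(\R^{2d})$ in $\R\times B_1\times\R^d$ with $0\le f_V\le\jb v^{-b-1}$ and
\[
f_V(0,0)\ge c_\varepsilon V^{\gamma-1}f_V(\varepsilon e_2,0)>0 .
\]
\item Let $d\ge1$. There are kernels satisfying \eqref{K1} with fixed constants and $K(v,v+w)=K(v,v-w)$, and bounded non-negative solutions in $(t_0,t_4)\times\R^{2d}$, for which $\sup_{A^-}f/\inf_{A^+}f$ is arbitrarily large.
\end{enumerate}
\end{proposition}

Our last result concerns the fundamental solution operators $P_{t,t'}$, which map the data at time $t'$ to the solution at time $t$. For $z=(t,x,v)$, $z'=(t',x',u)$ and $\tau=t-t'>0$, let
\begin{equation}\label{Phi}
\Phi(z,z')=\frac{\tau^{-m}}{(1+|X|+|W|)^{b}}\int_0^1\frac{\dd\theta}{(1+|X-\theta W|)^{b}},\qquad
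X=\frac{x-x'-\tau u}{\tau^{1+\frac1{2s}}},\quad W=\frac{v-u}{\tau^{\frac1{2s}}},
\end{equation}
and let $\Phi=0$ for $\tau\le0$.

\begin{theorem}[Sharp lower bound on the fundamental solution]\label{thm:L}
Assume only \eqref{K1}. There is $c=c(d,s,\lambda,\Lambda)>0$ such that, for $t>t'$ and $0\le\psi\in L^2(\R^{2d})$,
\[
P_{t,t'}\psi(x,v)\ge c\int_{\R^{2d}}\Phi(z,z')\psi(x',u)\dd x'\dd u\quad\text{a.e.}
\]
Hence, by Theorem \ref{thm:AN}, the fundamental solution is comparable to $\Phi$ if \eqref{K2} holds as well.
\end{theorem}

\begin{remark}
Theorem \ref{thm:H} applies in every dimension to solutions on $(t_0,t_4)\times\R^{2d}$, and so to spatially periodic solutions. The cylinders of \cite{L} are of the form $A^\pm$.
\end{remark}

\subsection{Contribution}
Theorem 1 of \cite{L} asserts the Strong Harnack inequality on $\Omega_0$ in every dimension. Its kernels satisfy \eqref{K1} and, if $s\ge\frac12$, also $K(v,v+w)=K(v,v-w)$. Its solutions conserve mass and decay in $v$. The functions of Proposition \ref{prop:C}.i meet all these requirements: being stationary, they conserve mass over every spatial region. So that theorem does not hold as stated for $d\ge2$. Our proofs do not rely on the results of \cite{L}.

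Theorem \ref{thm:H} gives the inequality on the optimal domain and with the optimal order of the constant. It needs no mass conservation, no pointwise decay, no sign of $h$ and no second symmetry of $K$. It does assume \eqref{K2}, which \cite{L} does not, and Proposition \ref{prop:C}.ii shows that the inequality is false without it.

Theorem \ref{thm:L} replaces the exponential lower bound of \cite[Theorem 3]{L}, stated for $s>\frac12$, by the optimal polynomial bound for all $s$, under weaker hypotheses. This answers the second open problem of \cite{L}.

\subsection{Literature}
\subsubsection{On the Strong Harnack inequality}
The inequality holds on bounded domains for local kinetic equations \cite{GIMV} and for non-local parabolic equations \cite{CK,KW1}. For \eqref{eq}, the Weak Harnack inequality is due to Imbert and Silvestre \cite{IS}. Anceschi, Palatucci and Piccinini \cite{APP} prove a Strong Harnack inequality with an additional $L^p_{t,x}$ norm of the tail, $p>1+\frac{d(1+2s)}{2s}$. The counterexamples in \cite{KW2,APP} prescribe data outside a bounded velocity domain, and Theorem \ref{thm:N}.i adapts them to rough kernels. The obstruction in Theorem \ref{thm:N}.ii is different: it is a fast beam entering through the spatial boundary.

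\subsubsection{On bounds on the fundamental solution}
Hou and Zhang \cite{HZ} found the profile \eqref{Phi} and proved two-sided bounds for constant coefficients; see also Grube \cite{Gr} for $d=1$. Auscher and Niebel \cite{AN} recently proved the upper bound for rough kernels, and we use it throughout. We know of no earlier matching lower bound for rough kernels.

\begin{openprob}
We do not treat non-symmetric kernels, and we make no claim about the non-linear Boltzmann equation. We also do not know exactly which kernels satisfying \eqref{K1} but not \eqref{K2} admit Theorem \ref{thm:H}.
\end{openprob}

\subsection{Strategy}
\subsubsection{For the Strong Harnack inequality}
After a time $\tau$, a beam of very high speed has width $\tau^{1+\frac1{2s}}$ in each of the $d-1$ transversal directions. Jumps out of the beam then create a peak of relative height $\tau^{-\gamma}$ at low velocities. This explains the exponent $\gamma$ and the role of the dimension.

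As in the parabolic case \cite{KW1}, we compare both $\sup f$ and $\inf f$ with the $L^1$ norm of the tail. We do so by duality. The main difficulty is to localise the backward fundamental solution, because a smooth cutoff in $v$ produces errors that are not controlled by $L^1$ norms of $f$. We solve an obstacle problem instead. This idea comes from the mean value theorem of Caffarelli \cite{Caf} and Blank and Hao \cite{BH} for elliptic operators in divergence form.

\subsubsection{For the lower bound on the fundamental solution}
The Weak Harnack inequality gives a near-diagonal bound. We then split off part of the kernel, in the spirit of Meyer \cite{Me} and of \cite{HZ,AN}. Paths with two jumps already account for the whole profile.

\subsection{Ellipticity class of the non-local kernel $K$}\label{ss:K}
Let $\lambda,\Lambda>0$. We consider measurable kernels such that, omitting $(t,x)$,
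\begin{equation}\label{K1}
K(v,w)=K(w,v)\ge\lambda|v-w|^{-b},\qquad\int_{|w-v|>r}K(v,w)\dd w\le\Lambda r^{-2s}\quad\text{for all }r>0 .
\end{equation}
The coercivity condition of \cite{L} is imposed on every subset of $\R^d\times\R^d$. Testing it with linear functions shows that it is equivalent to this lower bound. Except in Theorem \ref{thm:L} and Proposition \ref{prop:C}.ii, we also assume
\begin{equation}\label{K2}
K(v,w)\le\Lambda|v-w|^{-b}.
\end{equation}

\subsection{Invariant transformations}
Both classes of equations are preserved by the Galilean translations $z_*\circ z=(t_*+t,x_*+x+tv_*,v_*+v)$ and the dilations $\delta_rz=(r^{2s}t,r^{1+2s}x,rv)$. These maps send free trajectories to free trajectories. The reversal $(t,x,v)\mapsto(-t,x,-v)$ turns the adjoint equation into an equation of the same class.

\subsection{Notation}
We write $\cT=\partial_t+v\cdot\nabla_x$, $\cA=\cT-\cL$, $\cA^*=-\cT-\cL$ and
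\[
\cE(f,g)=\frac12\iint[f(v)-f(w)][g(v)-g(w)]K(v,w)\dd v\dd w .
\]
Further, $\jb v=1+|v|$, $u_\pm=\max(\pm u,0)$, $\BB_r=B_r\times B_r$, $S_r=B_{r^{1+2s}}\times B_r$, and
\[
\rho(t,x)=\int_{\R^d}f(t,x,v)\jb v^{-b}\dd v,\qquad \cJ_rg(v)=\int_{\R^d}\frac{g(w)\dd w}{(r+|v-w|)^{b}} .
\]
Suprema and infima are essential. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend on $d,s,\lambda,\Lambda$ and on fixed geometric parameters, but never on $\kappa$. A solution \emph{near} a closed set is a solution in an open set containing it.

\subsection{Outline}
Section \ref{s:pre} collects the tools. Section \ref{s:tail} bounds the tail by the infimum, and Section \ref{s:sup} bounds the supremum by the tail. Theorem \ref{thm:H} follows in Section \ref{s:H}, and Section \ref{s:N} proves its optimality. Theorem \ref{thm:L} is proved in Section \ref{s:L}, using only Subsections \ref{ss:sol} and \ref{ss:WH}, so we may use it freely before that.

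\section{Preliminaries}\label{s:pre}

\subsection{Weak solutions}\label{ss:sol}
On bounded time intervals, let $\cX=L^2_{t,x}H^s_v$ and $\cY=\{u\in\cX:\cT u\in\cX'\}$. Under \eqref{K1}, the form $\cE$ is bounded on $H^s$ \cite[Theorem 4.1]{IS}. We use the following facts from \cite{AIN1,AIN2}; see also \cite[Sections 2 and 3]{AN}.

Elements of $\cY$ are continuous in time with values in $L^2_{x,v}$, and $\frac{\rm d}{{\rm d}t}\|u_+\|_2^2=2\langle\cT u,u_+\rangle$. The Cauchy problem for $\cA u=S\in L^2$ with data in $L^2$ has a unique solution in $\cY$, given by Duhamel's formula with the operators $P_{t,t'}$. Their adjoints solve the backward problem. Testing with $u_-$, $u$ and $(u-1)_+$ shows that they are positive contractions on $L^2$ and $L^\infty$. We write $GS(t)=\int_{-\infty}^tP_{t,t'}S(t')\dd t'$, and $G^*$ for the adjoint of $G$.

A compactly supported $u\in\cY$ is a limit in $\cY$ of smooth functions, which are non-negative if $u$ is. Indeed, mollify first in $x$ and then in $(t,v)$. This justifies the chain rule for $\cT$. For smooth convex $j$ with bounded derivatives and $\zeta\ge0$, we have $\cE(j(u),\zeta)\le\cE(u,j'(u)\zeta)$ by convexity. Letting $j\to(\cdot-\theta)_+$, we get for $u\in\cY$ and $\theta>0$
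\begin{equation}\label{kato}
\cA^*u=0\quad\Longrightarrow\quad\cA^*(u-\theta)_+\le0\quad\text{in distributions}.
\end{equation}

\begin{definition}[Notion of solutions]
Let $\cD$ be open and $h\in L^\infty(\cD)$. A measurable $f:\R^{1+2d}\to[0,\infty)$ is a solution in $\cD$ if $\rho$ is locally square integrable on the projection of $\cD$ to $(t,x)$, and if every $\zeta\in C_c^\infty(\cD)$ satisfies $\zeta f\in\cX$ and
\[
-\int f\,\cT\zeta\dd z+\int\cE(f,\zeta)\dd t\dd x=\int h\zeta\dd z .
\]
\end{definition}

Assume \eqref{K2}, and let $\chi\in C_c^\infty(\cD)$ with $0\le\chi\le1$. Then $\chi f\in\cY$, and in the interior of $\{\chi=1\}$
\begin{equation}\label{cut}
\cA(\chi f)=h+\int K(v,w)\,((1-\chi)f)(w)\dd w\ge h .
\end{equation}
The integral is locally bounded by $C\rho$.

\begin{lemma}[Testing]\label{lem:test}
Assume \eqref{K1}--\eqref{K2} and let $f$ be a solution in $\cD$. Let $0\le\varphi\in\cX$ have compact support in $\cD$. Suppose that $\cA^*\varphi\le F$ in distributions on $\R^{1+2d}$, where $F\in L^2_{\rm loc}$ and $F\le0$ outside a compact subset of $\cD$. Then $\int h\varphi\le\int fF$, with equality if $\cA^*\varphi=F$.
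\end{lemma}

\begin{proof}
Choose $\chi$ equal to one near that compact set and near ${\rm supp}\,\varphi$. Testing \eqref{cut} with $\varphi$ gives
\[
\int h\varphi=\langle\cA(\chi f),\varphi\rangle-\int(1-\chi)f\Big(\int K\varphi\dd w\Big)\dd z .
\]
Approximating $\chi f$ in $\cY$ shows that the first term on the right is at most $\int\chi fF$. Off ${\rm supp}\,\varphi$ we have $-\int K\varphi\dd w=\cA^*\varphi\le F$. Both inequalities are equalities if $\cA^*\varphi=F$.
\end{proof}

\subsection{Weak Harnack}\label{ss:WH}
Kernels satisfying \eqref{K1} meet the hypotheses of \cite{IS}, whose cancellation conditions are trivial by symmetry.

\begin{theorem}[Weak Harnack inequality {\cite[Theorem 1.6]{IS}}]\label{thm:IS}
Assume \eqref{K1}. There are $r_0,p,C>0$ and $R_1>1$, depending only on $d,s,\lambda,\Lambda$, with the following property. If $0\le u\in\cY$ and $\cA u\ge h$ in $(-1,0]\times S_{R_1}$, then
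\[
\Big(\int_{Q^-}u^p\Big)^{1/p}\le C\Big(\inf_{Q^+}u+\nh\Big),\qquad
Q^-=(-1,-1+r_0^{2s}]\times S_{r_0},\quad Q^+=(-r_0^{2s},0]\times S_{r_0}.
\]
\end{theorem}

We may assume $r_0^{2s}<\frac12$. By \eqref{cut}, the theorem applies to solutions near $[-1,0]\times\overline{S_{R_1}}$.

\subsection{The kinetic profile}

\begin{theorem}[Upper bound {\cite[Theorem 1.1]{AN}}]\label{thm:AN}
Assume \eqref{K1}--\eqref{K2}. For $t>t'$, the operator $P_{t,t'}$ has a non-negative measurable kernel, which is bounded almost everywhere by $C(d,s,\lambda,\Lambda)\Phi$.
\end{theorem}

For $z=(t,x,v)$ and $z'=(t',x',u)$, put
\begin{gather*}
\ell=\tau^{\frac1{2s}}+|v-u|+\frac{|x-x'-\tau u|}{\tau},\qquad y(\sigma)=x'+\sigma u+(\tau-\sigma)v-x,\\
q_\tau(y)=\tau^{1+2s}\big(\tau^{1+\frac1{2s}}+|y|\big)^{-b},\qquad\Delta=\min_{0\le\sigma\le\tau}|y(\sigma)| .
\end{gather*}
Here $y(\sigma)$ is the distance by which a particle misses $x$ if it jumps from $u$ to $v$ after time $\sigma$. The integral $\int q_\tau$ is finite and independent of $\tau$. Substituting $\sigma=(1-\theta)\tau$ in \eqref{Phi} gives
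\begin{equation}\label{Phi2}
\Phi(z,z')=\ell^{-b}\int_0^\tau q_\tau(y(\sigma))\dd\sigma .
\end{equation}

\begin{lemma}\label{lem:Phi}
The profile has the following properties.
\begin{enumerate}[(a)]
\item $\Phi\asymp\ell^{-b-1}\tau^{1+2s}(\tau^{1+\frac1{2s}}+\Delta)^{1-b}\le\ell^{-b-1}\tau^{-\gamma}$, with equality in the last step if $\Delta=0$.
\item The integral of $\Phi$ over a unit ball in $x$, or in $x'$, is at most $C|v-u|^{-b-1}$.
\item $\int\Phi\dd x\dd v\asymp1$. For $\tau\le2$ and $\eta>0$, the region $|v-u|+|x-x'-\tau u|\ge\eta$ contributes at most $C\tau\eta^{-2s}$ to this integral.
\end{enumerate}
\end{lemma}

\begin{proof}
If the minimum $\Delta$ is attained at $\sigma_0$, then $|y(\sigma)|\asymp\Delta+|\sigma-\sigma_0||u-v|$ on $[0,\tau]$. Also $\ell\asymp\tau^{\frac1{2s}}+\Delta/\tau+|u-v|$. Since $b>1$, integrating in \eqref{Phi2} gives (a).

For (b), note that $\Delta$ is at least the distance of $x$, or of $x'$, from a line. The integral of $\tau^{1+2s}(\tau^{1+\frac1{2s}}+|y|)^{1-b}$ over $y\in\R^{d-1}$ is finite and independent of $\tau$.

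For (c), use the variables $W$ and $Y=X-\theta W$ in \eqref{Phi}. The integrand is at most $\jb W^{-b}\jb Y^{-b}$, and in the given region $|W|+|Y|\gtrsim\eta\tau^{-\frac1{2s}}$.
\end{proof}

\section{Tail bound}\label{s:tail}

In Sections \ref{s:tail}--\ref{s:H} we assume \eqref{K1}--\eqref{K2}. This section bounds the $L^1$ norm of $\rho$, first by the mass at a later time and then by the infimum.

\begin{lemma}[Duality]\label{lem:dual}
Given $M\ge1$ and $\theta>0$, there are $L$ and $C$ such that the following holds. Let $0<t^*-t_*\le2$, let $f$ be a solution near $[t_*,t^*]\times\overline{\BB_L}$, let $E\subset\BB_M$ be measurable, and put $\varphi(t)=(P_{t^*,t}^*\one_E-\theta)_+$. Then
\[
\int(f\varphi)(t_*)\dd x\dd v+\int_{t_*}^{t^*}\!\!\int\!\!\int_{|v|>L}\frac{f}{\jb v^{b}}\Big(\int\varphi\dd w\Big)\dd v\dd x\dd t\le C\int_Ef(t^*)+C(t^*-t_*)\nh .
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:AN} and Lemma \ref{lem:Phi}(c), $\varphi$ vanishes outside $\BB_{L/2}$ if $L$ is large. For $|v|>L/2$ we have $\cA^*\varphi=-\int K\varphi\dd w$. Together with \eqref{kato} and \eqref{K1}, this gives
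\[
\cA^*\varphi\le-c\,\one_{|v|>L}\jb v^{-b}\int\varphi\dd w\qquad\text{for }t_*<t<t^* .
\]
Apply Lemma \ref{lem:test} to $\eta(t)\varphi$, where $\eta$ is a smooth cutoff tending to $\one_{(t_*,t^*)}$. The claim follows from $\varphi(t^*)\le\one_E$ and the continuity in time of $\varphi$ and $f$ in $L^2(\BB_L)$.
\end{proof}

\begin{proposition}[Tail bound by the later mass]\label{prop:mass}
Given $M\ge1$, there are $L$ and $C$ such that, for $0<\tau\le1$, every solution near $[-\tau,0]\times\overline{\BB_L}$ satisfies
\[
\sup_{-\tau\le t\le0}\int_{\BB_M}f(t)+\int_{-\tau}^0\int_{B_M}\rho\dd x\dd t\le C\int_{\BB_L}f(0)+C\tau\nh .
\]
\end{proposition}

\begin{proof}
Take $E=\BB_{2M+1}$. Theorem \ref{thm:L}, restricted to $|X|,|W|\le1$, gives $\theta>0$ such that $P^*_{0,t}\one_E\ge2\theta$ on $\BB_M$ for $-1\le t\le0$. Lemma \ref{lem:dual} now bounds the supremum. It also bounds the contribution to $\rho$ of the velocities $|v|>L'$, for some $L'\ge M$. The remaining velocities are covered by the bound on the supremum with $L'$ in place of $M$.
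\end{proof}

\begin{proposition}[Tail bound by the infimum]\label{prop:inf}
Let $N\subset(t_0,t_3)\times B_1$ be compact. Every solution in $\Omega_0$ satisfies
\[
\int_N\rho\le C_N\Big(\inf_{A^+}f+\nh\Big).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Unit scale.} We show that, for some $L$, solutions near $[-3,0]\times\overline{\BB_L}$ satisfy
\begin{equation}\label{unit}
\int_{-3}^{-2}\int_{B_1}\rho\le CI,\qquad I:=\inf_{Q^+}f+\nh .
\end{equation}
By Theorem \ref{thm:IS} and Chebyshev's inequality, there are $t^*\in(-1,0)$ and $E\subset S_{r_0}$ with $|E|\ge|S_{r_0}|/2$ and $f(t^*)\le CI$ on $E$. Let $L_1$ be the radius given by Proposition \ref{prop:mass} for $M=1$. By Theorem \ref{thm:L}, $P^*_{t^*,-2}\one_E\ge2\theta$ on $\BB_{L_1}$ for a fixed $\theta>0$. So Lemma \ref{lem:dual} gives $\int_{\BB_{L_1}}f(-2)\le CI$. Proposition \ref{prop:mass} on $[-3,-2]$ yields \eqref{unit}.

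\step{Step 2: Chaining.} For $z=(t,x,v)$ and $r>0$, let $N_r(z)$ be the projection to $(t,x)$ of $z\circ\delta_r((-3,-2)\times\BB_1)$. It is a neighbourhood of $(t-\frac52r^{2s},x-\frac52r^{2s}v)$. Whenever $z\circ\delta_r([-3,0]\times\overline{\BB_L})\subset\Omega_0$, Step 1 gives
\begin{equation}\label{link}
\int_{N_r(z)}\rho\le C\Big(\inf_{z\circ\delta_rQ^+}f+\nh\Big),
\end{equation}
where $C$ depends on $r$ and on a bound for $|v|$.

For $\xi',\xi\in\Omega$, write $\xi'\prec\xi$ if every neighbourhood $U$ of $\xi$ admits a neighbourhood $U'$ of $\xi'$ and a constant $C$ with $\int_{U'}\rho\le C(\int_U\rho+\nh)$, uniformly in $K$ and $f$. This relation is transitive. The infimum in \eqref{link} is at most $C_U\int_U\rho$ for every neighbourhood $U$ of $(t,x)$. Hence \eqref{link} implies $(t-\frac52r^{2s},x-\frac52r^{2s}v)\prec(t,x)$.

If $\xi'$ is earlier than $\xi$, the segment joining them lies in $\Omega$ and is a free trajectory with some velocity $v$. Dividing it into sufficiently short equal steps gives $\xi'\prec\xi$. By compactness, $\int_N\rho\le C_U(\int_U\rho+\nh)$ for every ball $U\Subset\Omega$ that is later than $N$.

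Finally, fix $r$ so small that \eqref{link} applies to all $z\in A^+$, and that all the sets $N_r(z)$ lie in a compact subset of $\Omega$ later than $N$. Each of them contains one of finitely many fixed balls. The interiors of the sets $z\circ\delta_rQ^+$ cover $A^+$, and the claim follows.
\end{proof}

\section{An $L^1$-$L^\infty$ bound}\label{s:sup}

\subsection{The obstacle problem}
We first show that a sufficiently strong sink makes a bounded function vanish. Let $\cC(\varrho)=(0,\varrho)\times\BB_\varrho$.

\begin{lemma}[Vanishing]\label{lem:van}
There is $M_0$ with the following property. Let $\varepsilon>0$ and $0\le\varphi\in\cY$. Suppose that $\cA^*\varphi\in L^2$, that $\varphi\le1$ in $\cC(2)$, and that
\[
\cA^*\varphi\le-M_0-\int_{|v-w|\ge1}K\varphi(w)\dd w\qquad\text{a.e. in }\cC(2)\cap\{\varphi>\varepsilon\}.
\]
Then $\varphi\le\varepsilon$ in $\cC(1/2)$.
\end{lemma}

\begin{proof}
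Put $\varrho_{-1}=2$, and for $k\ge0$ put $\varrho_k=\frac12+2^{-k-1}$ and $\eta_k=(\varrho_k-\varrho_{k+1})/3$. We prove that $\varphi\le\varepsilon+8^{-k}$ in $\cC(\varrho_k)$ for all $k$. This is clear for $k=-1,0$. Assume it for all indices up to some $k\ge0$.

\step{Step 1: A barrier.} Let $E=\cC(2)\setminus\cC(\varrho_{k+1}+\eta_k)$ and $\nu=C_14^k$. Define
\[
\beta_0(t')=\nu\int_0^\infty e^{-\nu\tau}P^*_{t'+\tau,t'}\one_E(t'+\tau)\dd\tau .
\]
Then $0\le\beta_0\le1$ and $\cA^*\beta_0=\nu(\one_E-\beta_0)\ge-\nu$. For $|u|\le1$ and all $\tau>0$, Lemma \ref{lem:Phi}(c) gives
\[
\int\Phi(z,z')\,\one\big\{\max(\tau,|x-x'|,|v-u|)\ge\eta_k\big\}\dd x\dd v\le C\tau\eta_k^{-2}.
\]
By Theorems \ref{thm:L} and \ref{thm:AN}, we get $\beta_0\ge c-C/C_1$ in $\cC(\varrho_k)\setminus\cC(\varrho_k-\eta_k)$ and $\beta_0\le C/C_1$ in $\cC(\varrho_{k+1})$. Fix $C_1$ large, independently of $k$. Then a multiple $\beta=C8^{-k}\beta_0$ satisfies
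\[
\beta\ge8^{-k}\ \text{ in }\cC(\varrho_k)\setminus\cC(\varrho_k-\eta_k),\qquad\beta\le8^{-k-1}\ \text{ in }\cC(\varrho_{k+1}),\qquad\cA^*\beta\ge-C .
\]

\step{Step 2: Comparison.} Put $\Psi=\varphi-\varepsilon-\beta$ and $\zeta=\Psi_+\one_{\cC(\varrho_k)}$. Then $\zeta$ vanishes outside $\cC(\varrho_k-\eta_k)$. For $t>0$ it therefore equals $(\chi\Psi)_+$ for a smooth cutoff $\chi$, and it is an admissible test function. Since $\cE(\zeta,\zeta)\ge0$ and $\cE(-\Psi_-,\zeta)\ge0$,
\[
\cE(\Psi,\zeta)\ge-\int\zeta(v)\int_{|w|\ge\varrho_k}K\Psi_+(w)\dd w\dd v .
\]
Suppose $\zeta(v)>0$ and $\varrho_j\le|w|<\varrho_{j-1}$, where $0\le j\le k$. Then $|v-w|\ge\eta_j$, and $\Psi_+(w)\le8^{1-j}$ by the induction hypothesis. If $|w|\ge2$, then $|v-w|\ge1$. The inner integral is therefore at most
\[
\int_{|v-w|\ge1}K\varphi\dd w+\Lambda\sum_{j=0}^k8^{1-j}\eta_j^{-2s}\le\int_{|v-w|\ge1}K\varphi\dd w+C .
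\]
Testing $\cA^*\Psi$ with $\zeta$ and using the hypothesis, we find
\[
-\frac12\frac{\rm d}{{\rm d}t}\|\zeta\|_2^2\le(C-M_0)\int\zeta\dd x\dd v .
\]
Choose $M_0=C$, which does not depend on $k$. Since $\zeta=0$ at $t=\varrho_k$, we get $\zeta=0$. Hence $\varphi\le\varepsilon+\beta\le\varepsilon+8^{-k-1}$ in $\cC(\varrho_{k+1})$.
\end{proof}

\begin{lemma}[Localised test function]\label{lem:sweep}
Let $\psi\ge0$ be bounded with compact support, and let $g=G^*\psi$. Let $T$ be closed, $r>0$, and let $\omega\ge0$ be bounded and measurable. Write $\cC_z=z\circ\delta_r\cC(2)$, and assume that for every $z\notin T$
\[
\psi=0\ \text{ in }\cC_z,\qquad\sup_{\cC_z}g\le\inf_{\cC_z}\omega .
\]
Put $\Sigma=\bigcup_{z\notin T}\cC_z$ and $T'=T+\{(0,0,w):|w|\le r\}$. Then there is $\varphi$, which lies in $\cX$ on bounded time intervals, such that
\[
0\le\varphi\le g\one_T,\qquad\cA^*\varphi=\psi-F,\qquad0\le F\le C\one_\Sigma\big(r^{-2s}\omega\one_{T'}+\cJ_r(g\one_T)\big).
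\]
\end{lemma}

\begin{proof}
Let $\mathcal B\varphi=\one_\Sigma\int_{|v-w|\ge r}K\varphi(w)\dd w$. For $\varepsilon>0$ we solve, backward in time from zero data after the support of $\psi$,
\[
\cA^*\varphi_\varepsilon=\psi-\mathcal B\varphi_\varepsilon-\Theta_\varepsilon,\qquad\Theta_\varepsilon=M_0r^{-2s}\omega\one_\Sigma\min\{(\varphi_\varepsilon)_+/\varepsilon,1\}.
\]
The right-hand side is Lipschitz on $L^2$, so Picard iteration gives a solution. Every $\varphi\in H^s_v$ satisfies
\[
\cE(\varphi,-\varphi_-)\ge\iint K\varphi_-(v)\varphi_+(w)\dd v\dd w\ge\int\varphi_-\,\mathcal B\varphi\dd v .
\]
Testing with $-(\varphi_\varepsilon)_-$ thus shows $\varphi_\varepsilon\ge0$. Then $\cA^*\varphi_\varepsilon\le\psi$, so $\varphi_\varepsilon\le g$. Testing with $\varphi_\varepsilon$ bounds it in $\cX$, uniformly in $\varepsilon$.

For $z\notin T$, we rescale $\cC_z$ to $\cC(2)$ and divide by $\inf_{\cC_z}\omega$; if this number is zero, then $\varphi_\varepsilon=0$ in $\cC_z$. Lemma \ref{lem:van} gives $\varphi_\varepsilon\le\varepsilon$ in $z\circ\delta_r\cC(1/2)$. These open sets cover the open set $T^c$. In particular $T^c\subset\Sigma$, and $\varphi_\varepsilon\le\varepsilon$ a.e. in $T^c$.

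Along a sequence $\varepsilon\to0$, we have $\varphi_\varepsilon\to\varphi$ weakly in $\cX$ and $\Theta_\varepsilon\to\Theta$ weakly-$*$ in $L^\infty$. Then $0\le\varphi\le g\one_T$ and $\cA^*\varphi=\psi-\mathcal B\varphi-\Theta$, with $0\le\Theta\le M_0r^{-2s}\omega\one_\Sigma$. Off $T'$ we have $\psi=0$ and $\cA^*\varphi=-\int K\varphi\dd w=-\mathcal B\varphi$, so $\Theta=0$ there. Take $F=\mathcal B\varphi+\Theta$.
\end{proof}

\subsection{The supremum bound}
For $j\ge1$ and $\kappa\ge0$, define
\[
T_j=\Big\{(t,x,v):\ |t|\le j,\ \min_{0\le\sigma\le j\kappa}|x+\sigma v|\le j\Big\},\qquad U=\Big\{|t|,|x|,|v|<\tfrac1{20}\Big\}.
\]

\begin{proposition}[$L^1$-$L^\infty$ bound]\label{prop:sup}
There are $L,\kappa_0,C>0$ with the following property. Let $\kappa=0$ if $d=1$, and $0<\kappa\le\kappa_0$ if $d\ge2$. Every solution near $T_L$ satisfies
\[
\sup_Uf\le C\kappa^{-\gamma}I,\qquad I:=\int_{|t|<L,\ |x|<L}\rho+\nh,
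\]
where $\kappa^{-\gamma}$ means $1$ if $d=1$.
\end{proposition}

\begin{proof}
Let $\psi\ge0$ be bounded and supported in $U$, with $\int\psi=1$. It suffices to show $\int f\psi\le C\kappa^{-\gamma}I$ with $C$ independent of $\psi$.

Put $g=G^*\psi$ and $\mu(u)=\jb u^{-b-1}$. Theorem \ref{thm:AN} gives $g(z')\lesssim\int\psi(z)\Phi(z,z')\dd z$. By Lemma \ref{lem:Phi}(b),(c),
\begin{equation}\label{crude}
g\le C_\psi\mu,\qquad\int_{t'\ge-2}g\le C .
\end{equation}
Call $(t',x')$ \emph{outer} if $|t'|>1$ or $|x'|>1$. Points of $T_1^c$ lie over outer points. Let $z\in U$, let $(t',x')$ be outer, and let $\tau>0$. Then either $\tau\ge\frac12$, or $\ell\ge|x-x'-\tau v|/\tau\ge\frac12$. In both cases $\ell\gtrsim\jb u$, and Lemma \ref{lem:Phi}(a) gives
\begin{equation}\label{outer}
\Phi(z,z')\lesssim\tau^{-\gamma}\mu(u).
\end{equation}

\step{Step 1: Dimension one.} Let $V>2$. By \eqref{crude}, Lemma \ref{lem:sweep} applies with $T=\{|v|\le V\}$, $r=\frac14$ and $\omega=C_\psi'\mu$. It gives $\varphi\le g$ with $F\le C_\psi''\jb v^{-b}\one_{|v|>V-1}$. Let $\chi(t,x)$ be a cutoff supported in $(-2,2)^2$ and equal to one on $[-1,1]^2$. Then $\chi\varphi$ has compact support, and
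\[
\cA^*(\chi\varphi)=\psi-\chi F-\varphi\,\cT\chi .
\]
Since $\gamma=0$, \eqref{outer} gives $|\varphi\,\cT\chi|\lesssim\jb v\mu=\jb v^{-b}$. Lemma \ref{lem:test} yields $\int f\psi\le CI+\int f\chi F$. The last term tends to zero as $V\to\infty$.

\medskip
From now on let $d\ge2$. Define $r$ by $r^{2s}=\kappa/2$, and choose $\kappa_0\le\frac14$ so small that $r\le\frac14$. Put
\[
\mu_\kappa(u)=\jb u^{-b}\min\{\kappa,\jb u^{-1}\},\qquad\mathcal W=\kappa^{-1}\mu_\kappa\one_{T_3}+\cJ_r(\mu_\kappa\one_{T_3}).
\]
Since $\gamma\ge1$,
\begin{equation}\label{mu}
\mu(u)\le\min\{\kappa^{-1},\jb u\}^\gamma\mu(u)\le\kappa^{-\gamma}\mu_\kappa(u).
\end{equation}

\step{Step 2: The weighted mass in the tube.} We claim that
\begin{equation}\label{tube}
\int f\mathcal W=\int_{T_3}\mu_\kappa\,(\kappa^{-1}f+\cJ_rf)\le CI .
\end{equation}
The equality is the symmetry of $\cJ_r$. For $|t^*|<4$ and $u\in\R^d$, let
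\[
Z(t^*,u)=\{t^*-4\kappa<t<t^*,\ |x+(t^*-t)u|<5,\ |v-u|<1\}.
\]
Since $r^{-2s}=2/\kappa$,
\[
\int_{|v-u|<1}\cJ_rf\dd v\lesssim\kappa^{-1}\int_{|w-u|<2}f\dd w+\int\jb{w-u}^{-b}f\dd w .
\]
We apply Proposition \ref{prop:mass} with $M=5$ and $\tau=4\kappa$, after the Galilean translation by $(t^*,0,u)$. Let $L_1$ be the radius it provides. Points of the translated box satisfy $|x+(t^*-t)v|\le2L_1$, so the box lies in $T_L$ for $L=2L_1+5$. We obtain
\[
\int_{Z(t^*,u)}(\kappa^{-1}f+\cJ_rf)\lesssim\int_{|x|<L_1,\ |v-u|<L_1}f(t^*)+\nh .
\]
Multiply by $\jb u^{-b}$ and integrate in $(t^*,u)$. The right-hand side becomes at most $CI$. On the left, let $(t,x,v)\in T_3$, so that $|x+\sigma_0v|\le3$ for some $\sigma_0\in[0,3\kappa]$. This point lies in $Z(t^*,u)$ whenever
\[
|u-v|<1,\qquad0<t^*-t-\sigma_0<\min\{\kappa,\jb v^{-1}\}.
\]
It therefore receives weight at least $c\mu_\kappa(v)$, which proves \eqref{tube}.

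\step{Step 3: The backward solution outside the tube.} We claim that
\begin{equation}\label{gb}
g\lesssim\kappa^{-\gamma}\mu_\kappa\quad\text{and}\quad\cJ_r(g\one_{T_2})\lesssim\kappa^{-\gamma}\cJ_r(\mu_\kappa\one_{T_2})\qquad\text{on }T_1^c .
\end{equation}
It suffices to prove this for $\Phi(z,\cdot)$ in place of $g$, uniformly in $z\in U$. Fix an outer point $(t',x')$ with $\tau>0$. If $t'<-1$, then \eqref{outer} and \eqref{mu} give $\Phi\lesssim\kappa^{-\gamma}\mu_\kappa(u)$ for all $u$, which proves both bounds.

Otherwise $|t'|\le1$ and $|x'|>1$, and $|y(\sigma)-(x'+\sigma u)|<\frac14$ for $\sigma\in[0,\tau]$. Let $U_\sigma=\{u:|x'+\sigma u|<\frac12\}$. For $u\notin U_\sigma$ we have $|y(\sigma)|\ge\frac14$, so $q_\tau(y(\sigma))\lesssim\jb{y(\sigma)}^{-b}$. The integral of the last function over $[0,\tau]$ is at most $C\jb u^{-1}$. By \eqref{Phi2},
\[
\Phi\lesssim\mu(u)+\mathcal R(u),\qquad\mathcal R(u):=\jb u^{-b}\int_0^\tau q_\tau(y(\sigma))\one_{U_\sigma}(u)\dd\sigma .
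\]

Suppose first that $\tau>\kappa$. If $\mathcal R(u)\ne0$, then $\tau|u|\ge\frac12$, so $\tau^{-1}\lesssim\min\{\kappa^{-1},\jb u\}$. By \eqref{outer} and \eqref{mu}, we again have $\Phi\lesssim\kappa^{-\gamma}\mu_\kappa(u)$ for all $u$.

Suppose now that $\tau\le\kappa$. Then $\mathcal R$ vanishes off $T_1$, which gives the first bound in \eqref{gb}. For the second, let $(t',x',v')\notin T_1$, so that $|x'+\sigma v'|>1$ for all $\sigma\in[0,\kappa]$. For $u\in U_\sigma$ we have
\[
|u|\asymp|x'|/\sigma,\qquad|u-v'|\asymp|x'+\sigma v'|/\sigma .
\]
Hence $k(u)=\jb u^{-b}(r+|u-v'|)^{-b}$ is comparable to a constant on $U_\sigma$. Moreover, $\int q_\tau(y(\sigma))\dd u=C\sigma^{-d}\asymp|U_\sigma|$. Therefore
\[
\cJ_r\mathcal R(v')\lesssim\int_0^\kappa\!\!\int_{U_\sigma}k(u)\dd u\dd\sigma\lesssim\int k(u)\min\{\kappa,\jb u^{-1}\}\one_{T_1}\dd u=\cJ_r(\mu_\kappa\one_{T_1})(v').
\]
Together with \eqref{mu}, this proves \eqref{gb}.

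\step{Step 4: Conclusion.} Let $V>2$ and consider the compact set $T=T_2\cap\{|v|\le V\}$. If $|v|>V$, then $\cC_z\subset\{|v|>V-1\}$.

If $z=(t,x,v)\notin T_2$, then $\cC_z$ is disjoint from $T_1$. Indeed, a point $(t',x',u)\in\cC_z$ has $t'-t\in(0,\kappa)$, and for $\sigma\in[0,\kappa]$
\[
\big|x'+\sigma u-\big(x+(\sigma+t'-t)v\big)\big|\le3r\kappa<1 .
\]

By \eqref{crude} and \eqref{gb}, Lemma \ref{lem:sweep} applies with $\omega=C\kappa^{-\gamma}\mu_\kappa+C_\psi'\mu\one_{|v|>V-1}$. We have $\Sigma\subset T_1^c\cup\{|v|>V-1\}$ and $T'\subset T_3$. Using \eqref{crude}, \eqref{mu} and \eqref{gb} once more, we find
\[
F\le\big(C\kappa^{-\gamma}+C_{\psi,\kappa}\one_{|v|>V-1}\big)\mathcal W .
\]
Lemma \ref{lem:test} gives $\int f\psi=\int fF+\int h\varphi$, and $|\int h\varphi|\le C\nh$ by \eqref{crude}. Let $V\to\infty$. By \eqref{tube} and dominated convergence, $\int f\psi\le C\kappa^{-\gamma}I$.
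\end{proof}

\section{Strong Harnack inequality}\label{s:H}

\begin{proof}[Proof of Theorem \ref{thm:H}]
Use the sets $T_j$ with the parameter $\kappa'=\min\{\kappa_0,\kappa/L\}$. Fix $r\in(0,1]$, independently of $\kappa$, so small that for all $z_*\in\overline{A^-}$ the set
\[
z_*\circ\delta_r\big(\{|t|\le L+1,\ |x|\le L\}\times\R^d\big)
\]
projects into a fixed compact set $N\subset(t_0,t_3)\times B_1$. Since free trajectories are preserved and $r^{2s}L\kappa'\le\kappa\le1$, we have $z_*\circ\delta_rT_L\subset\Omega_\kappa$. The map $z\mapsto z_*\circ\delta_rz$ changes the weight $\jb v^{-b}$ by a bounded factor. So Propositions \ref{prop:sup} and \ref{prop:inf} give
\[
\sup_{z_*\circ\delta_rU}f\le C\kappa^{-\gamma}\Big(\int_N\rho+\nh\Big)\le C\kappa^{-\gamma}\Big(\inf_{A^+}f+\nh\Big).
\]
Finitely many of the sets $z_*\circ\delta_rU$ cover $A^-$.
\end{proof}

\section{Optimality}\label{s:N}

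We begin with two estimates for concentrated sources under \eqref{K1}--\eqref{K2}. Let $(t^*,x^*)\in(t_1,t_2)\times B_a$ and $N_r=(t^*-r^{2s},t^*)\times B_{r^{1+2s}}(x^*)$. For small $r$, and every source with $0\le S\le\one_{N_r}(t,x)$,
\begin{equation}\label{conc}
\sup_{A^-}G\one_{N_r\times B_r}\ge cr^{2s},\qquad\sup_{A^+}GS\le C|N_r|=C'r^{2s+d(1+2s)} .
\end{equation}
Indeed, by scaling, $\int_{N_r\times B_r}\Phi(z,z')\dd z'=cr^{2s}$ at $z=(t^*,x^*,0)$. By Fatou's lemma, half of this value is attained in a neighbourhood of that point. Theorem \ref{thm:L} gives the first bound. The second follows from Theorem \ref{thm:AN} and Lemma \ref{lem:Phi}(a), which give
\begin{equation}\label{late}
\Phi(z,z')\lesssim\jb u^{-b-1}\qquad\text{for }z\in A^+,\ t'\le t_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:N}]
\textit{Step 1: All velocities are needed.} Suppose that part i fails. Then some product $N\times B$ of closed balls, with $N\subset(t_1,t_2)\times B_a$, is disjoint from $\overline\cD$. Take $N_r\subset N$ and
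\[
f=\one_{N_r\times B}+GS,\qquad S=\one_\cD\one_{N_r}\int_BK(v,w)\dd w .
\]
In $\cD$ we have $\cA\one_{N_r\times B}=-S$, so $f$ is a bounded non-negative solution there. Moreover, $c\one_{N_r\times B_r}\le S\le C\one_{N_r}\jb v^{-b}$ with constants independent of $r$. By \eqref{conc}, $H\ge cr^{-d(1+2s)}$ for all small $r$, which is absurd.

\step{Step 2: The incoming trajectories are needed.} Constants are solutions, so $H\ge1$. Put $\kappa=cH^{-1/\gamma}$ with $c<\min\{\frac12,t_2-t_2'\}$. Suppose that $z'=(t-\sigma,x-\sigma u,u)\notin\overline\cD$, where $(t,x)\in(t_1,t_2')\times B_a$ and $0\le\sigma\le\kappa$.

For $z=(t+\kappa,x,0)\in A^-$ we have $\kappa\le\tau\le2\kappa$, $\Delta=0$ and $\ell\le2\jb u$. Lemma \ref{lem:Phi}(a) gives
\[
\Phi(z,z')\gtrsim\kappa^{-\gamma}\jb u^{-b-1}.
\]
By continuity, this persists for $z$ in a small neighbourhood and $z'$ in a small ball $E$ disjoint from $\overline\cD$. The function $G\one_E$ is a bounded non-negative solution in $\cD$. Comparing with \eqref{late}, we get $H\ge c_1\kappa^{-\gamma}=c_1c^{-\gamma}H$, with $c_1>0$ independent of $c$. This is impossible for small $c$.

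\step{Step 3: The domains $\Omega_\kappa$.} If $\sigma>\kappa$ and $|v|$ is large, then $(t-\sigma,-\sigma v,v)\notin\overline{\Omega_\kappa}$. So part ii forces $cH^{-1/\gamma}\le\kappa$. Theorem \ref{thm:H} gives the opposite bound on the best constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm:H}, translated in $(t,x)$ and dilated, shows that ii implies i. For the converse, translate $(t_*,x_*,v_*)$ to the origin and choose $A^\pm\Subset U\cap\cD$ with $0\in A^-$. Theorem \ref{thm:N} shows that the set in ii lies in $\overline\cD$ for some open $N$. This set is open, so it lies in $\cD$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:C}]
Let $K_0$ be the kernel of $-(-\Delta_v)^s$. Denote the corresponding operators by $\cA_0$, $P^0_\tau$ and $G^0$. The kernel of $P^0_\tau$ is comparable to $\Phi$ \cite[Theorem 1.1]{HZ}.

\step{Step 1: A stationary beam.} Let $0\le\phi\in C_c^\infty(\R^{2d})$ have integral one and be supported very close to $(-2e_1,Ve_1)$. Put
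\[
f=\int_0^\infty P^0_\tau\phi\dd\tau .
\]
The Fourier transform of $P_\tau^0\phi$ is $\hat\phi(\xi,\eta+\tau\xi)\exp(-\int_0^\tau|\eta+\sigma\xi|^{2s}\dd\sigma)$. The integral in the exponent is comparable to $\tau|\eta|^{2s}+\tau^{1+2s}|\xi|^{2s}$. Hence $\|P^0_\tau\phi\|_{H^k}\le C_{\phi,k}\jb\tau^{-m/2}$, and $m>2$. So $f\in H^k$ for every $k$, and
\[
v\cdot\nabla_xf+(-\Delta_v)^sf=\phi,
\]
which vanishes for $|x|<1$. For large $|v|$, use Lemma \ref{lem:Phi}(b) for $\tau\le1$ and Lemma \ref{lem:Phi}(a) for $\tau\ge1$. Since $\gamma>1$, this gives $f\le C_\phi\jb v^{-b-1}$.

Take $(x,v)=(0,0)$, $(x',u)=(-2e_1,Ve_1)$ and $3/V\le\tau\le4/V$. Then $\Delta=0$ and $\ell\asymp V$, so $\Phi\gtrsim V^{\gamma-b-1}$. If the support of $\phi$ is small enough, then
\[
f(0,0)\gtrsim V^{\gamma-b-2}.
\]
Next take $(x,v)=(\varepsilon e_2,0)$ and $(x',u)\in{\rm supp}\,\phi$. Then $\ell\gtrsim V$ for all $\tau$, and $\Delta\ge\varepsilon/2$ for $\tau\le1$. Lemma \ref{lem:Phi}(a) gives
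\[
0<f(\varepsilon e_2,0)\lesssim V^{-b-1}\Big(\varepsilon^{1-b}+\int_1^\infty\tau^{-\gamma}\dd\tau\Big).
\]
So $f_V=f/C_\phi$ has the properties stated in part i.

\step{Step 2: A kernel with a distant bump.} For large $V$, let
\[
K=K_0+\one_{N_r}(t,x)\,k(v-w),\qquad k=V^{-2s}\big(\one_{B_1(Ve_1)}+\one_{B_1(-Ve_1)}\big).
\]
This kernel has both symmetries and satisfies \eqref{K1}, uniformly in $V$ and $r$. Let $f=P_{t,t_0}\psi$, where $\psi$ is the indicator function of $B_{LV}\times B_3(Ve_1)$ and $L$ is a large fixed number. Then $0\le f\le1$ and
\[
\cA_0f=\one_{N_r}(k*f-\|k\|_1f).
\]
Duhamel's formula, \eqref{Phi2} and \eqref{conc} give, on $A^+$,
\[
f\le P^0_{t-t_0}\psi+G^0(\one_{N_r}k*f)\lesssim V^{-b}+V^{-2s}|N_r| .
\]
On the other hand, $(\cA_0+\|k\|_1)f\ge\one_{N_r}k*f$ and $\|k\|_1\le C$. Hence, for $t<t_4$,
\[
f\gtrsim P^0_{t-t_0}\psi+G^0(\one_{N_r}k*f).
\]
The first term is at least $c$ on $N_r\times B_2(Ve_1)$. So $k*f\gtrsim V^{-2s}$ on $N_r\times B_1$, and \eqref{conc} gives $\sup_{A^-}f\gtrsim V^{-2s}r^{2s}$. Altogether,
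\[
\frac{\sup_{A^-}f}{\inf_{A^+}f}\gtrsim\frac{r^{2s}}{V^{-d}+r^{2s+d(1+2s)}} .
\]
Let $V\to\infty$ and then $r\to0$.
\end{proof}

\section{Lower bound on the fundamental solution}\label{s:L}

In this section we assume only \eqref{K1}. Inequalities between operators refer to their action on non-negative functions.

\subsection{Near-diagonal bound}

\begin{lemma}\label{lem:ndl}
There are $c>0$ and $\eta_0\in(0,1)$ such that $P_{t,t'}\ge c\,\mathsf B_{t-t'}$. Here $\mathsf B_\tau$ is the integral operator with kernel $\tau^{-m}\one\{|X|<\eta_0,\ |W|<\eta_0\}$, in the notation of \eqref{Phi}.
\end{lemma}

\begin{proof}
Put $r=r_0/(2R_1)$ and $\eta=r_0r$.

\step{Step 1: Survival.} We extend a solution to negative times, as in the proof of \cite[Theorem 3]{L}. Let $\chi\in C_c^\infty(S_{r_0})$ satisfy $0\le\chi\le1$ and $\chi=1$ on $S_{R_1r}$. The function equal to $\chi$ for $t\le0$ and to $P_{t,0}\chi$ for $t>0$ lies in $\cY$. It is a super-solution in $\R\times S_{R_1r}$.

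Apply Theorem \ref{thm:IS} at scale $r$, with future cylinder $(0,\eta^{2s}]\times S_\eta$. The past cylinder lies in $\{t<0\}$, where the function equals one. So $P_{t,0}\chi\ge c$ on the future cylinder. By time reversal, for every $t^*$,
\begin{equation}\label{surv}
P^*_{t^*,t}\one_{S_{r_0}}\ge c\quad\text{on }[t^*-\eta^{2s},t^*)\times S_\eta .
\end{equation}

\step{Step 2: Removing a small set.} Let $E\subset S_{r_0}$ with $|S_{r_0}\setminus E|\le\varepsilon$, and put $u(t)=P^*_{t^*,t}\one_E$. By $L^2$ contractivity, $\|P^*_{t^*,t}\one_{S_{r_0}\setminus E}\|_2^2\le\varepsilon$. For a small fixed $\varepsilon$, it follows that $u\ge c/2$ on half of the cylinder in \eqref{surv}. Theorem \ref{thm:IS}, applied at scale $r$ to the reversed equation, gives
\begin{equation}\label{back}
u(t)\ge c'\ \text{ on }S_\eta\qquad\text{whenever }r^{2s}-\eta^{2s}<t^*-t<r^{2s}.
\end{equation}

\step{Step 3: Duality.} Put $t_*=-1+\eta^{2s}-r^{2s}$ and $f(t)=P_{t,t_*}\psi$, where $\psi\ge0$. By Theorem \ref{thm:IS} and Chebyshev's inequality, there are $t^*\in(-1,-1+\eta^{2s})$ and a set $E$ as in Step 2 on which $f(t^*)\le C\inf_{Q^+}f$. Since \eqref{back} applies at $t=t_*$,
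\[
c'\int_{S_\eta}\psi\le\int\psi\,u(t_*)=\int_Ef(t^*)\le C\inf_{Q^+}f .
\]
By continuity in time, $P_{0,t_*}\psi\ge c\int_{S_\eta}\psi$ on $S_{r_0}$. This holds for every kernel in the class, hence for all Galilean translates and dilates of these sets. Splitting $\psi$ into pieces supported in small cells proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:L}}
By scaling and translation we may assume $t'=0$ and $t=1$.

\step{Step 1: Two jumps.} The kernel $K'=K-\frac\lambda2\jb{v-w}^{-b}$ satisfies \eqref{K1} with $\lambda/2$ in place of $\lambda$. We have $\cL=\cL'+\frac\lambda2\cJ_1-k_0$, where $k_0=\frac\lambda2\int\jb w^{-b}\dd w$. By Duhamel's formula,
\[
P_{t,0}=e^{-k_0t}P'_{t,0}+\frac\lambda2\int_0^te^{-k_0(t-\sigma)}P'_{t,\sigma}\cJ_1P_{\sigma,0}\dd\sigma .
\]
We iterate this twice, drop non-negative terms, and apply Lemma \ref{lem:ndl} to $K'$. This gives
\begin{equation}\label{two}
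P_{1,0}\ge c\int_0^{1/2}\!\!\int_0^{1/4}\mathsf B_\theta\,\cJ_1\,\mathsf B_{1-\theta-\sigma}\,\cJ_1\,\mathsf B_\sigma\dd\sigma\dd\theta .
\end{equation}

\step{Step 2: The kernel of the product.} The operators on the right of \eqref{two} are explicit and Galilean invariant. It thus suffices to estimate the kernel of their product with pole $(0,0)$.

The kernel $f_1$ of $\mathsf B_\sigma$ is supported in $\BB_1$, and its mass is a positive constant. With $n(x')=\int f_1(x',w)\dd w$, we have $\cJ_1f_1(x',u)\gtrsim n(x')\jb u^{-b}$.

Put $\tau=1-\theta-\sigma\in[\frac14,1]$ and $f_2=\mathsf B_\tau\cJ_1f_1$. Let $y\in\R^d$ and $|x'|\le1$. The velocities $u$ with $|y-x'-\tau u|<\eta_0\tau^{1+\frac1{2s}}$ fill a ball of radius at least $c$, on which $|u|\le8\jb y$. Therefore
\[
\int_{|w|\le9\jb y}f_2(y,w)\dd w\gtrsim\jb y^{-b},\qquad\text{and so}\qquad\cJ_1f_2(y,w)\gtrsim\jb y^{-b}(\jb y+|w|)^{-b}.
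\]
Up to a constant factor, $\mathsf B_\theta$ evaluated at $(x,v)$ is an average over points $(y,w)$ with $|w-v|\le1$ and $|y-(x-\theta v)|\le2$. Hence the kernel of the right-hand side of \eqref{two} is at least
\[
c\,(1+|X|+|W|)^{-b}\int_0^{1/2}(1+|X-\theta W|)^{-b}\dd\theta .
\]

\step{Step 3: Time reversal.} We apply this bound to the reversed equation and take adjoints. This replaces $(X,W)$ by $(W-X,W)$, and hence $|X-\theta W|$ by $|X-(1-\theta)W|$. It changes $1+|X|+|W|$ by a factor of at most two. So the same bound holds with the integral over $(\frac12,1)$. Averaging the two bounds proves Theorem \ref{thm:L}. \qed

\end{document}
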